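\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Uc}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\newtheorem{thm}{Theorem}
\newtheorem{propo}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{hyp}{Assumption}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\numberwithin{equation}{section}

\title{Catastrophic collisions lead to Dohnanyi's law\\ in the nonlinear fragmentation equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dohnanyi's law (1969) states that bodies ground down by mutual collisions acquire a mass distribution proportional to
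$x^{-11/6}$. Its derivations substitute a power law into the stationary equation. They neither exclude other steady
states nor show that the power law is reached. We prove the law for the standard model of catastrophic collisions. For
every disruption threshold and every fragment density with a finite logarithmic moment, we show that the power laws are
the only steady states without source, that they are nonlinearly asymptotically stable, and that a source sustains
exactly one steady state, whose tail is Dohnanyi's with an explicit constant. When the fragments follow a steep enough
power law, every solution of the forced equation converges to this steady state. The exponent itself is obtained, in
time mean square, for all solutions of a general self-similar model that includes cratering.
\end{abstract}

\section{Introduction}

This paper is concerned with the size distribution produced by a collisional cascade. In the asteroid belt or in a
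debris disk, solid bodies collide fast enough to break. The fragments break in turn, and mass flows from the largest
bodies down to dust. In the mean-field description, the number density $f(t,x)$ of bodies of mass $x>0$ solves
\begin{equation}\label{eq:f}
\begin{aligned}
 \partial_t f(t,x)&=\int_x^\infty \frac1y\, b\Big(\frac xy\Big)R_f(t,y)f(t,y)\,dy-R_f(t,x)f(t,x)+S(x)\,,\\
 R_f(t,x)&=\int_{\eps x}^\infty a(x,y)f(t,y)\,dy\,.
\end{aligned}
\end{equation}
A body of mass $x$ is destroyed when it is hit by a body of mass $y>\eps x$. The threshold $\eps\in(0,1)$ is fixed by the
strength of the material and the impact speed. The function $b$ describes the fragments, and $S$ is a source of large
bodies. The collision rate $a$ is homogeneous of some degree $\lambda<1$. The main example is the geometric
cross-section
\begin{equation}\label{eq:geom}
 a(x,y)=(x^{1/3}+y^{1/3})^2\,,\qquad \lambda=2/3\,.
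\end{equation}
This is the usual model of catastrophic collisions with size-independent strength, see \cite[Section 2]{WCB} and
\cite{OG}.

\smallskip

Dohnanyi \cite{D69} predicted that such a population settles to $f\propto x^{-11/6}$, that is, to a distribution of
radii with exponent $-7/2$. This law is the reference point for the interpretation of observed size distributions. It
was found by inserting a power law into the stationary equation, and later a power series \cite{D70}. Tanaka, Inaba and
Nakazawa \cite{TIN} observed that a power law carries a constant mass flux when its exponent is $-(\lambda+3)/2$,
whatever the self-similar outcome of a collision. Relaxation to the law is seen in simulations \cite{WW}, and is argued
in \cite[Section 2.7]{WCB} with the gain term and the collision rate frozen. But the ansatz is not harmless. Removing the
smallest grains superposes waves on the power law \cite{CB}. Belyaev and Rafikov \cite{BR} found steady waves without
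any cut-off when all the fragments of a body have the same mass, and they left open whether a continuous distribution
of fragments damps them.

\smallskip

Equation \eqref{eq:f} belongs to the family of nonlinear, or collision-induced, fragmentation equations. Solvable
kernels are studied in \cite{CR,KB,EP}. For kernels $x^\alpha y^\beta+x^\beta y^\alpha$, Giri and Lauren\c cot \cite{GL}
constructed mass-conserving solutions, and proved that these cannot be global when the homogeneity is below one. The
cascade lies precisely in the regime where mass is lost at $x=0$. There, to our knowledge, neither the uniqueness of the
steady state, nor its stability, nor the emergence of the exponent has been proved. More is known on related cascades.
For coagulation with a source, steady states obey two-sided power-law bounds on average \cite{FLNV1}, but constant flux
solutions need not be power laws \cite{FLNV2}. In wave turbulence, Balk and Zakharov \cite{BZ} gave a linear stability
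theory for power-law spectra. For the four-wave equation, the linear analysis of \cite{EMV} was followed by stationary
\cite{CDG} and recently dynamical \cite{Wang} stability, for small perturbations with prescribed behaviour at zero and
at infinity.

\medskip

Our aim is to prove Dohnanyi's law for \eqref{eq:f} without any ansatz. Theorem \ref{thm:steady} classifies the steady
states. Theorem \ref{thm:stab} proves nonlinear stability under all small bounded relative perturbations. Both hold for
every $\eps$ and every fragment density with a finite logarithmic moment, and together they answer the question of
\cite{BR} for this model. Theorem \ref{thm:global} proves convergence from arbitrary data when the fragment distribution
is steep. Theorem \ref{thm:mean} gives the exponent in time mean square for arbitrary data, without that restriction,
and allows cratering.

The difficulty is that a body is destroyed by bodies smaller than itself, which evolve faster. So the equation cannot
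be solved from the large sizes downwards. Nor does it preserve order, since an excess at one size creates a deficit at
the sizes it destroys. This alternation is the origin of the waves. Our main observation is that it can never be
perfect, because a body is also destroyed by bodies of its own size. This gives a Liouville theorem (Lemma
\ref{lem:liouville}), the invertibility behind our resolvent estimate (Proposition \ref{prop:res}), and a strict
contraction in space and time (Lemma \ref{lem:contr}). Here is what the results say in the classical case.

\medskip

\noindent\textsc{Illustrating result.} \textit{Let $a$ be given by \eqref{eq:geom}, let $b(z)=\theta z^{\theta-2}$ with
$\theta>0$, and let the source inject mass at rate $J$. Then there is exactly one steady state $f_*$, and}
\[
 \lim_{x\to0}x^{11/6}f_*(x)=\bigg(\frac{\theta J}{\frac65\eps^{-5/6}+4\eps^{-1/2}+6\eps^{-1/6}}\bigg)^{1/2}.
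\]
\textit{For every solution of finite initial mass, the long-time root mean square of the number of bodies larger than
$x$ is of exact order $\sqrt J\,x^{-5/6}$ for small $x$. If $\theta$ is small enough, every solution converges to
$f_*$.}

\medskip

\noindent\textit{Organization of the paper.} Section \ref{sec:prelim} lists the assumptions and rewrites the equation in
a logarithmic variable. The first three theorems are stated in Section \ref{sec:results}. Section \ref{sec:est} contains
the estimates, and Section \ref{sec:id} deduces the theorems from them. Cratering is treated in Section
\ref{sec:crater}, and Section \ref{sec:disc} discusses what remains open.

\medskip

\noindent\textit{Notations.} The letters $c,C$ denote positive constants that may change from line to line, and
$A\asymp B$ means $cB\le A\le CB$. The norm of $L^\infty(\R)$ is $\|\cdot\|$. Suprema and limits in the size variable
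are essential ones.

\section{Preliminaries and assumptions}\label{sec:prelim}

We first fix the class of coefficients.

\begin{hyp}\label{hyp:a}{\normalfont Collision rate.}
The function $a$ is measurable and homogeneous of degree $\lambda\in[0,1)$, and $a(x,y)\asymp y^\lambda$ for $y>\eps x$.
\end{hyp}

\begin{hyp}\label{hyp:b}{\normalfont Fragments.}
The function $b\ge0$ is measurable on $(0,1)$, and
\[
 \int_0^1 z\,b(z)\,dz=1\,,\qquad \mu:=\int_0^1 z\ln(1/z)\,b(z)\,dz<\infty\,.
\]
\end{hyp}

\begin{hyp}\label{hyp:S}{\normalfont Source.}
When it is not zero, $S$ is non-negative and bounded, with compact support in $(0,\infty)$. The unit of mass is chosen
so that the largest point of the support is $1$. We put $J=\int xS(x)\,dx$.
\end{hyp}

\noindent The number of fragments may be infinite. We define
\[
 q=\frac{\lambda+3}2\,,\qquad h=\frac{1-\lambda}2\,,\qquad L=\ln\frac1\eps\,,\qquad I=\int_\eps^\infty a(1,y)y^{-q}\,dy\,,
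\]
and work with $\xi=-\ln x$ and $u(t,\xi)=Ix^qf(t,x)$. Small bodies correspond to $\xi\to+\infty$, and Dohnanyi's law
says that $u$ is constant. By Appendix \ref{app}, equation \eqref{eq:f} becomes
\begin{equation}\label{eq:u}
 e^{-h\xi}\partial_tu=PG-G+s\,,\qquad G=u\,Ku\,,
\end{equation}
where
\[
 Ku(\xi)=\int_{-\infty}^L k(z)u(\xi+z)\,dz\,,\qquad PG(\xi)=\int_0^\infty p(\sigma)G(\xi-\sigma)\,d\sigma\,.
\]
Here $k$ is a probability density on $(-\infty,L)$ such that $\kappa(z):=e^{-hz}k(z)\asymp1$, and $p$ is a probability
density on $(0,\infty)$ with mean $\mu$. We write $\bar p(\xi)=\int_\xi^\infty p$, which is integrable on $(0,\infty)$. A
non-zero source $s$ is bounded, has integral $IJ$, and its support contains $0$ and lies in $[0,\ell]$ for some
$\ell\ge L$.

To a function $u\ge0$ we associate
\[
 n(\xi)=e^{h\xi}u(\xi)\,,\qquad N(\xi)=\int_{-\infty}^\xi n\,,\qquad R(\xi)=e^{h\xi}Ku(\xi)\,.
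\]
Thus $R$ is the destruction rate and, for the kernel \eqref{eq:geom}, $N$ measures the total cross-section of the bodies
larger than $e^{-\xi}$. We have
\begin{equation}\label{eq:R}
 R(\xi)=\int_{-\infty}^{\xi+L}\kappa(\eta-\xi)n(\eta)\,d\eta\asymp N(\xi+L)\,.
\end{equation}
Since $e^{2h\xi}G=N'R$, it follows that
\begin{equation}\label{eq:N}
 c\,N(\xi)^2\le\int_{-\infty}^\xi e^{2h\eta}G(\eta)\,d\eta\le C\,N(\xi+L)^2\,.
\end{equation}

We shall use two classical facts on $P$. The first is the key renewal theorem for laws with a density
\cite[Chapters V and VI]{As}. The second is Deny's theorem \cite{Deny}, by which non-negative solutions of $G=PG$ are
mixtures of the exponentials $e^{z\xi}$, $z\in\R$, with $\int p(\sigma)e^{-z\sigma}d\sigma=1$. Here only $z=0$
qualifies.

\begin{propo}\label{prop:renewal}
i) Let $\psi$ be locally integrable and vanish on $(-\infty,0)$. Then $G=PG+\psi$ has a unique locally integrable
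solution vanishing on $(-\infty,0)$, namely $\Uc\psi=\sum_{j\ge0}P^j\psi$. If $\psi$ is bounded, integrable and tends to
$0$ at $+\infty$, then $\Uc\psi$ is bounded and tends to $\mu^{-1}\int\psi$ at $+\infty$.

\noindent ii) A non-negative locally integrable solution of $G=PG$ on $\R$ is constant.
\end{propo}

Finally, let $\hat k(z)=\int k(\sigma)e^{z\sigma}d\sigma$ and $\hat p(z)=\int p(\sigma)e^{-z\sigma}d\sigma$ for
$\re z\ge0$. As $k$ is a probability density, $\hat k(0)=1$, $|\hat k(iy)|<1$ for $y\ne0$, and $\hat k(iy)\to0$ at
infinity. Hence
\begin{equation}\label{eq:khat}
 \re\big(1+\tau\hat k(iy)\big)\ge c>0\,,\qquad y\in\R\,,\ \tau\in[0,1]\,.
\end{equation}
By Wiener's lemma, $1+\tau K$ is invertible on $L^\infty(\R)$ for every $\tau\in[0,1]$.

\section{Main results}\label{sec:results}

Assumptions \ref{hyp:a} to \ref{hyp:S} are in force until the end of Section \ref{sec:id}. We pass freely from $f$ to
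$u$. The following definition imposes no condition at all as $x\to0$.

\begin{defn}\label{def:sol}{\normalfont Solutions and steady states.}
A solution is a function $u\ge0$, continuous from $[0,\infty)$ to $L^\infty(-\infty,\xi)$ for every $\xi\in\R$, that
satisfies \eqref{eq:u} integrated in time. A steady state is a measurable function $u\ge0$ such that $Ku$ is finite and
$G=PG+s$ almost everywhere. When $S\ne0$ we speak of the forced problem, and we require $u=0$ for $\xi<0$. A forced
steady state with cut-off $x_0=e^{-\Xi}\in[0,\eps]$ vanishes outside $(0,\Xi)$ and satisfies $G=PG+s$ on $(0,\Xi)$.
\end{defn}

The cut-off models the removal of the grains smaller than $x_0$, and $x_0=0$ means that nothing is removed. Our first
theorem describes all the steady states.

\begin{thm}\label{thm:steady}{\normalfont The steady cascade.}
i) If $S=0$, the steady states are exactly the functions $Ax^{-q}$ with $A\ge0$.

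\noindent ii) If $S\neq0$, there is exactly one steady state $f_{x_0}$ for each cut-off $x_0\in[0,\eps]$, and
\[
 x^qf_{x_0}(x)\longrightarrow\sqrt{\frac J{\mu I}}\qquad\text{as }x\to0\text{ and }x_0/x\to0\,.
\]
In particular, the steady state $f_*$ without cut-off satisfies $f_*(x)\sim\sqrt{J/(\mu I)}\,x^{-q}$ as $x\to0$.
\end{thm}

\begin{remk}
The waves of \cite{CB} are therefore a boundary layer. They affect neither the exponent nor the amplitude far from the
cut-off. The condition $\mu<\infty$ is necessary. If $\mu=\infty$, then $\Uc s\to0$ by Blackwell's renewal theorem, so
$N(\xi)=o(e^{h\xi})$ by \eqref{eq:N}, and $x^qf$ has no positive limit.
\end{remk}

The second theorem concerns the infinite cascade, fed by a reservoir of arbitrarily large bodies. The perturbation may
oscillate at all scales, as the waves of \cite{BR} do.

\begin{thm}\label{thm:stab}{\normalfont Stability of the power law.}
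Let $S=0$. There are $\delta_0,C>0$ with the following property. If $A>0$ and
$\delta:=\sup_{x>0}|x^qf^{\rm in}(x)/A-1|\le\delta_0$, there is a solution $f$ with initial datum $f^{\rm in}$ such that:

\noindent i) $\sup_{t\ge0}\,\sup_{x>0}|x^qf(t,x)/A-1|\le C\delta$;

\noindent ii) for every $t>0$, $x^qf(t,x)$ has a positive limit as $x\to0$;

\noindent iii) if $x^qf^{\rm in}(x)\to A$ as $x\to\infty$, then $\sup_{x>0}|x^qf(t,x)-A|\to0$ as $t\to\infty$.
\end{thm}

\begin{remk}
By ii), the law appears instantly at small sizes, even when the datum does not satisfy it. The solution is unique in a
small ball of the space $Y$ of Section \ref{sec:lin}.
\end{remk}

The third theorem removes every restriction on the data. It applies to power-law fragments with exponent close to $-2$,
so that the mass of a broken body is spread over many scales.

\begin{thm}\label{thm:global}{\normalfont Convergence from arbitrary data.}
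Let $S\ne0$. There is $\theta_0>0$, depending only on $a$, $\eps$ and $S$, such that if $b(z)=\theta z^{\theta-2}$ with
$0<\theta\le\theta_0$, then every solution of the forced problem satisfies
\[
 \lim_{t\to\infty}\ \sup_{x\ge x_1}|f(t,x)-f_*(x)|=0\qquad\text{for all }x_1>0\,.
\]
\end{thm}

\begin{remk}
Solutions exist for all locally bounded data, for instance $f^{\rm in}=0$, by Proposition \ref{prop:exist} below. Their
uniqueness is neither claimed nor used.
\end{remk}

\section{The a priori estimates}\label{sec:est}

\subsection{Existence and a Liouville theorem}

Since $k$ and $p$ are integrable, $K$ and $P$ send bounded sets of $L^\infty(\R)$ to equicontinuous sets. In particular
they turn weak-$*$ convergence of sequences into locally uniform convergence.

\begin{propo}\label{prop:exist}
The forced problem has a solution for every locally bounded $u^{\rm in}\ge0$ that vanishes for $\xi<0$.
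\end{propo}

\begin{proof}
Restrict \eqref{eq:u} to $(0,\Xi)$, with $u=0$ outside. This is an ordinary differential equation in $L^\infty(0,\Xi)$
with a locally Lipschitz right-hand side, and its gain-loss form preserves positivity. Since
$\int_0^\xi PG\le\int_0^\xi G$, the mass $\int_0^\xi e^{-h\eta}u\,d\eta$ grows at rate at most $\int s$. By
\eqref{eq:R}, $Ku$ is then bounded on $[0,T]\times[0,\xi]$, independently of $\Xi$. By Gr\"onwall's lemma so is $u$, and
therefore $\partial_tu$. The truncated solutions are thus global. Along a sequence $\Xi\to\infty$, the functions $u(t)$
converge locally weak-$*$ for every $t$, and $Ku(t)$ converges locally uniformly. This is enough to pass to the limit in
$G=uKu$ and in the integrated equation.
\end{proof}

The next lemma turns information on $G$ into information on $u$.

\begin{lem}\label{lem:liouville}
Let $(u_j)$ be a bounded sequence of non-negative functions in $L^\infty(\R)$. If $u_jKu_j$ converges almost everywhere
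to a constant $g>0$, then $Ku_j\to\sqrt g$ locally uniformly.
\end{lem}

\begin{proof}
Let $B$ bound the sequence, and let $r$ be a locally uniform limit point of $(Ku_j)$. Then $g/B\le r\le B$, and
$u_j\to g/r$ almost everywhere along the subsequence. By dominated convergence, $r=K(g/r)$.

The continuous solutions of this equation with values in $[g/B,B]$ form a set that is invariant under translations and
compact for locally uniform convergence. Choose in it an element that maximizes $|\vphi(0)|$, where
$\vphi=\ln(r/\sqrt g)$. Then $|\vphi|\le|\vphi(0)|$ on $\R$, and
\[
 e^{\vphi(0)}=\int_{-\infty}^Lk(z)e^{-\vphi(z)}\,dz\,.
\]
This forces $\vphi=-\vphi(0)$ on $(-\infty,L)$. As $L>0$, we get $\vphi(0)=0$. So the set is reduced to the constant
$\sqrt g$.
\end{proof}

\subsection{Estimates on the linearized equation}\label{sec:lin}

The linearization of \eqref{eq:u} at $u=1$ is $\partial_tv+\Ac v=0$, where
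\[
 \Ac v=e^{h\xi}(1-P)(1+K)v\,,\qquad D(\Ac)=\{v\in L^\infty(\R):\ \Ac v\in L^\infty(\R)\}\,.
\]
Functions are complex-valued in this subsection. For every $t>0$, the operator $t\Ac$ is conjugate to $\Ac$ by a
translation. We first exclude eigenvalues. The reduction to a difference equation in a strip is the method of Balk and
Zakharov \cite{BZ}, see also \cite{EMV}. It succeeds here for all coefficients because the symbol is a product of two
factors with positive real part.

\begin{lem}\label{lem:inj}
Let $w=e^{i\alpha}$ with $|\alpha|\le\pi/2$, and let $\tau\in[0,1]$. If $v\in L^\infty(\R)$ and
$wv+e^{h\xi}(1-P)(1+\tau K)v=0$, then $v=0$.
\end{lem}

\begin{proof}
The equation gives $|v|\le Ce^{h\xi}$. As $P$ and $K$ preserve this type of bound, it then gives $|v|\le Ce^{2h\xi}$. So
$\hat v(z)=\int ve^{-z\xi}d\xi$ is analytic for $0<\re z<2h$ and bounded on closed substrips, and
\[
 w\,\hat v(z+h)=-\big(1-\hat p(z)\big)\big(1+\tau\hat k(z)\big)\hat v(z)\,,\qquad 0<\re z<h\,.
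\]
By \eqref{eq:khat} we can fix a small $\rho\in(0,h)$ such that $\re(1+\tau\hat k)\ge c$ on the line $\re z=\rho$. On this
line we also have $|\hat p|\le\hat p(\rho)<1$. The Wiener--L\'evy theorem provides $g\in L^1(\R)$ such that
\[
 \Log\big(1-\hat p(\rho+iy)\big)+\Log\big(1+\tau\hat k(\rho+iy)\big)=\int g(\sigma)e^{iy\sigma}d\sigma\,.
\]
For $0\le\re\zeta\le h$, put
\[
 H(\zeta)=\int g(\sigma)\,\frac{e^{\zeta\sigma}-1}{e^{h\sigma}-1}\,d\sigma\,.
\]
The fraction is bounded by $C(1+\min(|\zeta|,1/|\sigma|))$. Hence $H$ is continuous on the strip and analytic inside, and
$H(\zeta)=o(|\zeta|)$ at infinity by dominated convergence. Moreover
$H(iy+h)-H(iy)=\int g(\sigma)e^{iy\sigma}d\sigma$. Therefore
\[
 \Theta(\zeta)=\hat v(\rho+\zeta)\exp\big(-H(\zeta)+i(\alpha-\pi)\zeta/h\big)
\]
satisfies $\Theta(iy+h)=\Theta(iy)$. By Morera's theorem it extends to an entire function of period $h$. Computing its
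$j$-th Fourier coefficient on the segment from $iy$ to $iy+h$, we bound it by
\[
 C\exp\big((\pi-\alpha+2\pi j)\,y/h+o(|y|)\big)\,.
\]
As $\pi-\alpha+2\pi j\ne0$, this tends to $0$ either as $y\to+\infty$ or as $y\to-\infty$. So $\Theta=0$, and $v=0$.
\end{proof}

\begin{propo}\label{prop:res}
For $\re w\ge0$ and $w\ne0$, the operator $w+\Ac$ is invertible, and $\|(w+\Ac)^{-1}\|\le C/|w|$.
\end{propo}

\begin{proof}
By translation we may assume $|w|=1$. We claim that
\begin{equation}\label{eq:apriori}
 \|v\|\le C\,\|wv+e^{h\xi}(1-P)(1+\tau K)v\|\,,\qquad v\in L^\infty(\R)\,,
\end{equation}
uniformly in $w$ and in $\tau\in[0,1]$. Otherwise there are $w_j\to w$, $\tau_j\to\tau$ and $v_j$ with $\|v_j\|=1$ such
that, setting $G_j=(1+\tau_jK)v_j$,
\[
 g_j:=w_jv_j+e^{h\xi}(1-P)G_j\longrightarrow0\quad\text{in }L^\infty(\R)\,.
\]
By Lemma \ref{lem:inj}, every weak-$*$ limit point of $(v_j)$ is zero. So $Kv_j$ and $PG_j$ tend to $0$ locally
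uniformly. Since $|w_j+e^{h\xi}|\ge\max(1,e^{h\xi})$, we have
\[
 |v_j|\le|g_j|+\min(1,e^{h\xi})\big(|PG_j|+|Kv_j|\big)\,.
\]
Thus $v_j$, and then $G_j$, tend to $0$ uniformly on each half-line $(-\infty,\xi]$. On $(0,\infty)$ we have
$G_j=\Uc\psi_j$, where
\[
 \psi_j=e^{-h\xi}(g_j-w_jv_j)+P\big(G_j\one_{(-\infty,0)}\big)\,,\qquad |\psi_j|\le o(1)\big(e^{-h\xi/2}+\bar p(\xi)\big)\,,
 \qquad\xi>0\,.
\]
As $\Uc$ is positive, Proposition \ref{prop:renewal} gives $\|G_j\|\to0$. Then $v_j=(1+\tau_jK)^{-1}G_j\to0$, a
contradiction. This proves \eqref{eq:apriori}.

Let $D$ be the Banach space of the $G\in L^\infty(\R)$ such that $e^{h\xi}(1-P)G\in L^\infty(\R)$, with the graph norm.
The operators
\[
 T_{w,\tau}=w(1+\tau K)^{-1}+e^{h\xi}(1-P):\ D\to L^\infty(\R)
\]
depend continuously on $(w,\tau)$, and they are uniformly bounded below by \eqref{eq:apriori}. The equation
$T_{1,0}G=g$ reads $G=\chi g+(1-\chi)PG$ with $\chi=1/(1+e^{h\xi})$. For $g\ge0$, the iterates starting from $0$ increase
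and stay below $\|g\|$, so they converge to a solution. Hence $T_{1,0}$ is onto. By the method of continuity every
$T_{w,\tau}$ is onto. We conclude since $w+\Ac=T_{w,1}(1+K)$.
\end{proof}

By a Neumann series, the bound of Proposition \ref{prop:res} extends to a sector larger than a half-plane. So $-\Ac$
generates a bounded analytic semigroup, in the sense of \cite[Chapter 2]{Lu} where the domain need not be dense, and
\begin{equation}\label{eq:sg}
 \|t^j\Ac^je^{-t\Ac}\|\le C\,,\qquad t>0\,,\ j=0,1,2\,.
\end{equation}
For $v:(0,\infty)\to L^\infty(\R)$, define
\[
 [v]_t=\sup_{t\le t'\le2t}\|v(t')\|+\sqrt t\sup_{t\le t'<t''\le2t}\frac{\|v(t'')-v(t')\|}{\sqrt{t''-t'}}\,,
\]
and let $Y$ be the Banach space with norm $\|v\|_Y=\sup_{t>0}[v]_t$. We set
\[
 \Mc Q(t)=\Ac\int_0^te^{-(t-t')\Ac}Q(t')\,dt'\,.
\]

\begin{lem}\label{lem:maxreg}
The operator $\Mc$ is bounded on $Y$, and $\limsup_{t\to\infty}[\Mc Q]_t\le C\limsup_{t\to\infty}[Q]_t$.
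\end{lem}

\begin{proof}
We use H\"older maximal regularity \cite[Theorem 4.3.1]{Lu}: if $Q\in C^{1/2}([0,2];L^\infty)$ and $Q(0)=0$, then $\Mc Q$
belongs to the same space, with norm at most $C$ times that of $Q$. The constant is the same for all the conjugate
operators $t\Ac$.

Fix a Lipschitz function $\chi$ equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. Given $t>0$, write
$Q=\chi(\cdot/t)Q+(1-\chi(\cdot/t))Q$. To the first part we apply the quoted result, after rescaling time by $t$. The
second part is supported in $[0,t/2]$, and its contribution on $[t,2t]$ is estimated by \eqref{eq:sg}. We obtain
\[
 [\Mc Q]_t\le C\big([Q]_{t/4}+[Q]_{t/2}+[Q]_t\big)+\frac Ct\int_0^t\|Q(t')\|\,dt'\,,
\]
and both claims follow.
\end{proof}

\subsection{Large time estimates for steep fragment distributions}\label{sec:steep}

In this subsection $b(z)=\theta z^{\theta-2}$, that is $p(\sigma)=\theta e^{-\theta\sigma}$, and $u$ is any solution of
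the forced problem. Rescaling $u$ and $t$, we assume $\int s=1$. \emph{All constants, and the meaning of ``$\theta$
small'', depend only on $a$, $\eps$ and $s$.} The meaning of ``$t$ large'' may depend on everything. We always assume
$\theta\le\min(1/\ell,e^{-2h\ell})$.

The mass flux through $\xi$ is $F(t,\xi)=\int_0^\xi e^{-\theta(\xi-\eta)}G(t,\eta)\,d\eta$. Since $PG=\theta F$,
\begin{equation}\label{eq:n}
 \partial_tn=e^{2h\xi}(s+\theta F)-Rn\,,\qquad \partial_\xi F=G-\theta F\,.
\end{equation}
We first bound $W(\xi)=1+\limsup_{t\to\infty}\sup_{0\le\eta\le\xi}F(t,\eta)$.

\begin{lem}\label{lem:upper}
For $\theta$ small and all $\xi\ge0$, we have $W(\xi+L)\le CW(\xi)$, $W(\xi)\le Ce^{C\theta\xi}$, and
\begin{equation}\label{eq:NW}
 \limsup_{t\to\infty}N(t,\xi)^2\le C\big(1+\theta e^{2h\xi}W(\xi)\big)\,,\qquad
 \limsup_{t\to\infty}\int_\xi^{\xi+L}G\le C_1\big(e^{-2h\xi}+\theta W(\xi+2L)\big)\,.
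\end{equation}
\end{lem}

\begin{proof}
Let $M=\int_0^\xi e^{-2h\eta}n\,d\eta$, so that $M\le N\le e^\xi M$. By \eqref{eq:n}, \eqref{eq:N} and $\theta+2h\le2$,
\[
 \partial_tM\le1-F\le1-ce^{-2\xi}M^2\,.
\]
Hence $\limsup_tN\le Ce^{2\xi}$, and \eqref{eq:N} gives the crude bound $W(\xi)\le Ce^{4\xi}$.

Next, $\partial_tN\le\int_0^\xi e^{2h\eta}(s+\theta F)\,d\eta-cN^2$. This gives the first inequality in \eqref{eq:NW},
and the second follows by \eqref{eq:N}. As $\partial_\xi F\le G$, we deduce
\begin{equation}\label{eq:Wrec}
 W(\xi+L)\le W(\xi)+C_1e^{-2h\xi}+C_1\theta\,W(\xi+2L)\,.
\end{equation}
Let $C_2=2(1+C_1)$, and take $\theta$ so small that $1/(2C_1\theta)>\max(C_2,e^{4L})$. Suppose $W(\xi+L)>C_2W(\xi)$ for
some $\xi$. As $W\ge1$, \eqref{eq:Wrec} gives $W(\xi+2L)>W(\xi+L)/(2C_1\theta)$. The argument can then be repeated at
$\xi+L,\xi+2L,\dots$, which contradicts the crude bound. So $W(\xi+L)\le C_2W(\xi)$ for all $\xi$. Now \eqref{eq:Wrec}
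gives $W(\xi+L)\le(1+C\theta)W(\xi)+C_1e^{-2h\xi}$, and we iterate from $W(0)=1$.
\end{proof}

Let $\Lambda(\xi)=(1+\theta e^{2h\xi})^{1/2}$. Given $m\ge2$, we call $X\ge1/\theta$ \emph{admissible} if, for $t$ large,
\[
 F\le m\ \text{ on }[0,X+L]\qquad\text{and}\qquad F\ge1/m\ \text{ on }[L,X+L]\,.
\]

\begin{lem}\label{lem:lower}
There is a constant $m$, fixed from now on, such that $X=1/\theta$ is admissible for $\theta$ small. If $X$ is
admissible, then $R\asymp\Lambda$ on $[0,X]$ for $t$ large.
\end{lem}

\begin{proof}
The upper bound on $F$ is in Lemma \ref{lem:upper}. By \eqref{eq:R} and \eqref{eq:NW}, $R\le C$ on $[0,L]$ for $t$
large. Then \eqref{eq:n} gives $n\ge cs$ on $[0,L]$ for $t$ large. So $N(L)\ge c$, and $\int_0^LG\ge c$ by \eqref{eq:N}.
Hence $F\ge ce^{-\theta\xi}$ for $\xi\ge L$, which proves the first claim.

Let $X$ be admissible. We apply \eqref{eq:NW} on a finite grid of $[0,X+L]$ and use the monotonicity of $N$. This gives
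$R\le C\Lambda$ on $[0,X]$ for $t$ large. Then, by \eqref{eq:n},
$n\ge ce^{2h\xi}(s+\theta\one_{\xi>L})/\Lambda$ on $[0,X]$ for $t$ large. Since $\Lambda'=h\theta e^{2h\xi}/\Lambda$ and
$\Lambda(L)\le C$, an integration yields $R(\xi)\ge cN(\max(\xi,L))\ge c\Lambda(\xi)$.
\end{proof}

We mark with a star the quantities attached to the steady state of Theorem \ref{thm:steady}, whose proof does not use
this subsection. By \eqref{eq:n},
\[
 F_*(\xi)=\int_0^\xi s\,,\qquad G_*=s+\theta F_*\,,\qquad n_*=e^{2h\xi}G_*/R_*\,.
\]
For this particular solution every $X\ge1/\theta$ is admissible, so $R_*\asymp\Lambda$ on $[0,\infty)$. We put
$\vphi=\ln(R/R_*)$ and introduce the non-decreasing functions
\[
 V(\xi)=\limsup_{t\to\infty}\,\sup_{[0,\xi]}|\vphi|\,,\qquad E(\xi)=\limsup_{t\to\infty}\,\sup_{[0,\xi]}|F-F_*|\,,\qquad
 \beta(\xi)=\frac{\theta e^{2h\xi}}{\Lambda(\xi)^2}\,.
\]
The next lemma is the main estimate. It is a quantitative and time-dependent form of Lemma \ref{lem:liouville}.

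\begin{lem}\label{lem:contr}
There is a constant $\gamma\in(0,1)$ such that, if $X$ is admissible, then $V(X)\le C$ and
\begin{align}
 E(\xi)&\le CV(\ell)+C\theta\int_0^\xi(V+E)\,,&&0\le\xi\le X\,,\label{eq:E}\\
 V(\xi)&\le(1-\gamma)V(\xi+2L)+C\beta(\xi+2L)E(\xi+2L)\,,&&0\le\xi\le X-2L\,.\label{eq:V}
\end{align}
\end{lem}

\begin{proof}
Take $t_0$ so large that $R\asymp\Lambda$, and hence $|\vphi|\le C$, on $[t_0,\infty)\times[0,X]$. Define $V_0$ and
$E_0$ like $V$ and $E$, with $\sup_{t\ge t_0}$ in place of $\limsup$. They decrease to $V$ and $E$ as $t_0\to\infty$. So
it is enough to prove the inequalities with $V_0$ and $E_0$ on the right. Below, $o(1)$ tends to $0$ as $t\to\infty$,
uniformly on $[0,X]$.

\emph{Step 1: the flux.} Let $\pi_{t,\eta}$ be the probability measure on $[t_0,t]$ with density proportional to
$R(t',\eta)\exp(-\int_{t'}^tR(\cdot,\eta))$. Since $s+\theta F=G_*+\theta(F-F_*)$, Duhamel's formula for \eqref{eq:n}
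reads
\begin{equation}\label{eq:duhamel}
 n(t,\eta)=n_*(\eta)\int e^{-\vphi(t',\eta)}\,\pi_{t,\eta}(dt')
 +O\Big(\frac{\theta e^{2h\eta}E_0(\eta)}{\Lambda(\eta)}\Big)+o(1)\,.
\end{equation}
Multiplying by $e^{-2h\eta}R(t,\eta)$, we get $|G-G_*|\le C(s+\theta)V_0+C\theta E_0+o(1)$. An integration in $\eta$
gives \eqref{eq:E}.

\emph{Step 2: the rate as an average.} For $\xi\le X-L$, consider the probability measure
\[
 \Pi^0_{t,\xi}(dt',d\eta)=\frac{\kappa(\eta-\xi)n_*(\eta)}{R_*(\xi)}\,\pi_{t,\eta}(dt')\,d\eta
 \qquad\text{on }[t_0,t]\times[0,\xi+L]\,.
\]
We insert \eqref{eq:duhamel} into \eqref{eq:R}. Since
$\int_0^\xi\theta e^{2h\eta}\Lambda^{-1}d\eta\le(\Lambda(\xi)-1)/h\le\beta(\xi)\Lambda(\xi)/h$, we find
\[
 e^{\vphi(t,\xi)}=\int e^{-\vphi}\,d\Pi^0_{t,\xi}+O\big(\beta(\xi+L)E_0(\xi+L)\big)+o(1)\,.
\]
Differentiating $\alpha\mapsto\ln\int e^{-\alpha\vphi}d\Pi^0_{t,\xi}$ on $[0,1]$ shows that
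\[
 \ln\int e^{-\vphi}\,d\Pi^0_{t,\xi}=-\int\vphi\,d\Pi_{t,\xi}\,,\qquad\text{where}\quad
 \Pi_{t,\xi}=\int_0^1\frac{e^{-\alpha\vphi}\,\Pi^0_{t,\xi}}{\int e^{-\alpha\vphi}\,d\Pi^0_{t,\xi}}\,d\alpha\,.
\]
As $|\vphi|\le C$, the probability measure $\Pi_{t,\xi}$ is at least $c\,\Pi^0_{t,\xi}$, and
\begin{equation}\label{eq:avg}
 \Big|\vphi(t,\xi)+\int\vphi\,d\Pi_{t,\xi}\Big|\le C\beta(\xi+L)E_0(\xi+L)+o(1)\,.
\end{equation}

\emph{Step 3: two successive averages overlap.} Fix $\xi\le X-2L$. Let $B=(0,L)$ if $\theta e^{2h\xi}\le1$, and
$B=(\xi,\xi+L)$ otherwise. In the first case $n_*\ge cs$ on $B$. In the second case $\xi\ge\ell$, so $G_*=\theta$ on $B$.
In both cases
\[
 \Lambda\asymp\Lambda(\xi)\ \text{ on }B\,,\qquad\int_Bn_*\ge c\Lambda(\xi)\,,\qquad
 B\subset(0,\eta+L)\ \text{ for all }\eta\in B\cup\{\xi\}\,.
\]
Let $\tau=1/\Lambda(\xi)$, and let $t\ge t_0+2$. For $j=1,2$, let $\nu_j$ be the probability measure proportional to
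$n_*(\eta)\,dt'd\eta$ on $B_j=[t-j\tau,t-(j-1)\tau]\times B$. For $\eta\in B$, the measures $\pi_{\cdot,\eta}$ have density
at least $c/\tau$ at time lags up to $2\tau$. Hence, for a constant $c_1\in(0,1)$,
\[
 \Pi_{t,\xi}\ge c_1\nu_1\,,\qquad\Pi_{t,\xi}\ge c_1\nu_2\,,\qquad\Pi_{t',\eta}\ge c_1\nu_2\ \text{ for }(t',\eta)\in B_1\,.
\]
Put $\bar V=V_0(\xi+2L)$. Let $\omega=C\beta(\xi+2L)E_0(\xi+2L)+o(1)$ bound the error in \eqref{eq:avg} at $(t,\xi)$ and
on $B_1$. Let $\psi$ be $\vphi$ or $-\vphi$; both satisfy \eqref{eq:avg}.

If $\int\psi\,d\nu_2\ge0$, then \eqref{eq:avg} gives $\psi(t,\xi)\le(1-c_1)\bar V+\omega$. If $\int\psi\,d\nu_2<0$, it
gives $\psi\ge-(1-c_1)\bar V-\omega$ on $B_1$, and then
\[
 \psi(t,\xi)\le c_1\big((1-c_1)\bar V+\omega\big)+(1-c_1)\bar V+\omega\le(1-c_1^2)\bar V+2\omega\,.
\]
So $|\vphi(t,\xi)|\le(1-c_1^2)\bar V+2\omega$ in all cases. This bound is non-decreasing in $\xi$, and \eqref{eq:V}
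follows with $\gamma=c_1^2$.
\end{proof}

\section{Identification of the power law}\label{sec:id}

We now prove the three theorems, one in each subsection.

\subsection{Proof of Theorem \ref{thm:steady} -- The steady cascade}

\subsubsection{The case $S=0$}
Constants are steady states of \eqref{eq:u}. Conversely, let $u$ be a steady state. By \eqref{eq:R}, $N$ is finite and
$G$ is locally integrable. By Proposition \ref{prop:renewal}, $G$ is a constant $g$. If $g=0$, then $u=0$ by
\eqref{eq:N}. If $g>0$, then \eqref{eq:N} and \eqref{eq:R} give $Ku\le C$. From $uKu=g$ we get successively $u\ge c$,
$Ku\ge c$ and $u\le C$. Lemma \ref{lem:liouville}, with $u_j=u$, gives $u=\sqrt g$.

\subsubsection{The case $S\ne0$}
Let $G_*=\Uc s$. It is bounded, tends to $g=IJ/\mu$, and its support contains $0$. Let $\Xi\in[L,\infty]$ and
$G_\Xi=G_*\one_{(0,\Xi)}$. The renewal equation is causal, so the steady states with cut-off $e^{-\Xi}$ are the solutions
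of $uKu=G_\Xi$ that vanish outside $(0,\Xi)$.

\emph{Bounds.} More generally, let $u\ge0$ vanish outside $(0,\Xi)$ and satisfy $u\max(Ku,\delta)=G_\Xi$ for some
$\delta\in[0,1]$, with $Ku$ finite. Then $uKu\le C$, so $Ku\le C$ by \eqref{eq:N} and \eqref{eq:R}, and $u\ge cG_\Xi$.
Hence, for $0\le\xi\le\Xi$,
\[
 Ku(\xi)\ge c\,e^{-h\xi}\int_0^{\max(\xi,L)}e^{h\eta}G_*(\eta)\,d\eta\ge c_0\,.
\]
Indeed, the middle term is continuous and positive, with a positive limit. It follows that $u\le C$. The constants $C$
and $c_0\in(0,1]$ depend neither on $\Xi$ nor on $\delta$.

\emph{Existence.} The map $r\mapsto K(G_\Xi/\max(r,c_0))$ sends the convex set of continuous functions from $\R$ to
$[0,\|G_*\|/c_0]$ into itself. For locally uniform convergence it is continuous, with relatively compact image. By the
Schauder--Tychonoff theorem it has a fixed point $r$. Put $u=G_\Xi/\max(r,c_0)$. The bounds with $\delta=c_0$ give
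$r=Ku\ge c_0$ on $(0,\Xi)$, so $uKu=G_\Xi$.

\emph{Asymptotics.} Take steady states $u_j$ with cut-offs $e^{-\Xi_j}$, and points $\xi_j\to\infty$ such that
$\Xi_j-\xi_j\to\infty$. Lemma \ref{lem:liouville} applies to $u_j(\xi_j+\cdot)$, so $Ku_j(\xi_j)\to\sqrt g$. As
$u_j=G_*/Ku_j$ and $x^qf=u/I$, this is the announced limit.

\emph{Uniqueness.} Let $u_1$ and $u_2$ be steady states with the same cut-off. The function $\vphi=\ln(Ku_1/Ku_2)$ is
continuous for $0\le\xi\le\Xi$, and it tends to $0$ at infinity if $\Xi=\infty$. So $|\vphi|$ attains its maximum at some
$\xi_0$. Since $u_1=e^{-\vphi}u_2$,
\[
 e^{\vphi(\xi_0)}=\int_0^{\min(\xi_0+L,\Xi)}e^{-\vphi(\eta)}\,\frac{k(\eta-\xi_0)u_2(\eta)}{Ku_2(\xi_0)}\,d\eta\,.
\]
The right-hand side is an average against a probability measure whose support contains $0$. Hence
$\vphi(0)=-\vphi(\xi_0)$. Thus $0$ is a maximum point too, and the choice $\xi_0=0$ gives $\vphi(0)=0$. So $\vphi=0$ and
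$u_1=u_2$. \qed

\subsection{Proof of Theorem \ref{thm:stab} -- Stability of the power law}

Rescaling $u$ and $t$, we assume $IA=1$. We write $u=1+v$, with initial value $v_0$ of norm $\delta$. Then
$G=1+(1+K)(v+Q(v))$, where $Q(v)=(1+K)^{-1}(vKv)$. The integrated form of \eqref{eq:u} is
\begin{equation}\label{eq:int}
 v(t)-v_0+\Ac\int_0^t\big(v+Q(v)\big)\,dt'=0\,.
\end{equation}

\emph{Proof of i).} By \eqref{eq:sg} and the product rule for H\"older norms,
\begin{equation}\label{eq:bil}
 [e^{-\cdot\Ac}v_0]_t\le C\|e^{-t\Ac/2}v_0\|\le C\delta\,,\qquad [v\,K\tilde v]_t\le C[v]_t[\tilde v]_t\,.
\end{equation}
By Lemma \ref{lem:maxreg}, the map $v\mapsto\tilde v=e^{-t\Ac}v_0-\Mc Q(v)$ is a contraction on a small ball of $Y$ when
$\delta_0$ is small. Its fixed point is real, and $\|v\|_Y\le C\delta\le1/2$.

Let us check that, in $Y$, the fixed points are the solutions of \eqref{eq:int}. Put
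$y(t)=\int_0^te^{-(t-t')\Ac}Q(v)\,dt'$, so that $\Ac y=\Mc Q(v)$. Mild solutions satisfy the integrated equation
\cite[Section 4.1]{Lu}, and $\Ac$ is closed. Therefore
\[
 y(t)=\int_0^t\big(Q(v)-\Mc Q(v)\big)\,dt'\,,\qquad\Ac\int_0^te^{-t'\Ac}v_0\,dt'=v_0-e^{-t\Ac}v_0\,.
\]
These two identities give $\tilde v(t)-v_0+\Ac\int_0^t(\tilde v+Q(v))\,dt'=0$. So a fixed point solves \eqref{eq:int}.
Conversely, if $v$ solves \eqref{eq:int}, then $z=\int_0^t(v-\tilde v)\,dt'$ is a classical solution of $z'+\Ac z=0$ with
$z(0)=0$, and so $v=\tilde v$. This proves i), and uniqueness in the ball.

\emph{Proof of ii).} The small sizes are fast, so we average in time and identify their state from the stationary
equation and an a priori bound. Boundary values for the Becker--D\"oring system are identified by the same
quasi-steady-state principle in \cite{DHY}. Fix $t,\tau>0$ and let $\bar G=\tau^{-1}\int_t^{t+\tau}G\,dt'$. Then
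\[
 (1-P)\bar G=-\tau^{-1}e^{-h\xi}\big(v(t+\tau)-v(t)\big)\,.
\]
So on $(0,\infty)$ we have $\bar G=\Uc\psi$, with $|\psi|\le C(\tau^{-1}e^{-h\xi}+\bar p)$. By Proposition
\ref{prop:renewal}, $\bar G$ has a limit at $+\infty$. Since $v\in Y$, $\bar G$ converges to $G(t)$ in $L^\infty(\R)$ as
$\tau\to0$. Hence $G(t)$ also has a limit $g\ge1/4$ at $+\infty$. Lemma \ref{lem:liouville}, applied to translates of
$u(t)$, gives $Ku(t,\xi)\to\sqrt g$. Thus $u=G/Ku\to\sqrt g$.

\emph{Proof of iii).} Suppose first that $v_0$ vanishes on a half-line $(-\infty,\xi_0)$. By Proposition
\ref{prop:renewal}, translated to $\xi_0$, the equation $(1-P)g=e^{-h\xi}v_0$ has a bounded solution $g$. Then
$v_0=\Ac(1+K)^{-1}g$, and $\|e^{-t\Ac}v_0\|\to0$ by \eqref{eq:sg}. By density, the same holds whenever $v_0$ tends to $0$ at
$-\infty$. Lemma \ref{lem:maxreg} and \eqref{eq:bil} now give
\[
 \limsup_{t\to\infty}\,[v]_t\le C\delta\,\limsup_{t\to\infty}\,[v]_t\,,
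\]
so this quantity is zero if $\delta_0$ is small enough. \qed

\subsection{Proof of Theorem \ref{thm:global} -- Convergence from arbitrary data}

We keep the conventions of Section \ref{sec:steep}. Fix $\delta\in(0,h)$ such that
$(1-\gamma)e^{2\delta L}\le1-\gamma/2$. Let $X$ be admissible, and put $Z=\sup_{0\le\xi\le X}e^{-\delta\xi}V(\xi)$. For
$\theta$ small, \eqref{eq:E} and Gr\"onwall's lemma give
\begin{equation}\label{eq:EZ}
 E(\xi)\le CZ\big(e^{\delta\xi/2}+\theta e^{\delta\xi}\big)\,,\qquad0\le\xi\le X\,.
\end{equation}
We have $\beta\le\min(1,\theta e^{2h\xi})\le\theta^{\delta/(4h)}e^{\delta\xi/2}$, and therefore
$\beta E\le C\theta^{\delta/(4h)}Ze^{\delta\xi}$. For $\theta$ small, \eqref{eq:V} then yields
\[
 e^{-\delta\xi}V(\xi)\le(1-\gamma/4)Z\,,\qquad0\le\xi\le X-2L\,.
\]
So $Z$ is the supremum of $e^{-\delta\xi}V(\xi)$ over $[X-2L,X]$. Since $V(X)\le C$, we obtain
\begin{equation}\label{eq:Z}
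 Z\le Ce^{-\delta X}\,.
\end{equation}

We claim that $X+L$ is admissible. As $X\ge1/\theta$, \eqref{eq:EZ} and \eqref{eq:Z} give
$E(X)\le C(e^{-\delta X/2}+\theta)\le1/4$ for $\theta$ small. In particular $W(X)\le3$. By Lemma \ref{lem:upper},
$W(X+3L)\le C$ and
\[
 \limsup_{t\to\infty}\int_X^{X+2L}|\partial_\xi F|\,d\xi\le C\big(e^{-2hX}+\theta\big)\le\frac18
\]
for $\theta$ small. Since $F_*(X)=1$, we get $|F-1|\le1/2$ on $[X,X+2L]$ for $t$ large. As $m\ge2$, the claim is proved.

None of the conditions on $\theta$ depends on $X$ or on the solution. By Lemma \ref{lem:lower} and induction,
$X=1/\theta+jL$ is admissible for every integer $j\ge0$. Letting $j\to\infty$ in \eqref{eq:Z} and \eqref{eq:EZ}, we get
$V=E=0$. By \eqref{eq:duhamel}, $n(t)\to n_*$ uniformly on bounded intervals. \qed

\section{Extension to cratering}\label{sec:crater}

Dohnanyi's original model also contains impacts that only dig a crater, and these can carry most of the mass flux
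\cite{KT}. We now allow a general self-similar outcome, as in \cite{TIN}. Bodies of masses $x$ and $y$ collide at a rate
$a(x,y)$, homogeneous of degree $\lambda\in[0,1)$. The mass of the target $x$ is then shared among pieces of mass
$xe^{-\sigma}$, $\sigma\ge0$, according to a probability measure $\pi_{y/x}(d\sigma)$. A surviving remnant counts as one
of the pieces. The source $S\ne0$ satisfies Assumption \ref{hyp:S}. Put
\[
 \Omega(z,d\sigma)=a(1,e^{-z})\,e^{(q-1)z}\,\pi_{e^{-z}}(d\sigma)\,.
\]
Assumptions \ref{hyp:a} and \ref{hyp:b} are replaced by the following one. It says that comparable bodies do damage each
other, and that the mass flux is local in size.

\begin{hyp}\label{hyp:loc}
For some $z_0>0$,
\[
 \inf_{|z|\le z_0}\int\min(\sigma,1)\,\Omega(z,d\sigma)>0\,,\qquad
 \sum_{i\in\Z}\,\sum_{j\ge0}\ \sup_{|z-i|\le1}\int_{[j,\infty)}\min(\sigma,1)\,\Omega(z,d\sigma)<\infty\,.
\]
\end{hyp}

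\begin{remk}
Equation \eqref{eq:f} satisfies Assumption \ref{hyp:loc}, since there $\Omega(z,d\sigma)=Ik(z)p(\sigma)\,d\sigma$ on
$\sigma>0$. So do the usual cratering models with the kernel \eqref{eq:geom}. In these, a small projectile $y$ excavates a
mass $O(y)$, and the debris follow a fixed power law up to a size at least $cx\min(x/y,y/x)^C$. The sum over $j$ is then
$O((1+|i|)e^{-|i|/6})$.
\end{remk}

Here we take $u=x^qf$ and $s=x^2S$, so that $\int s=J$, and we allow $u$ to be a measure. A \emph{weak solution} is a
measurable family of non-negative measures $u_t$ on $[0,\infty)$, with finite initial mass
$M^{\rm in}=\int e^{-h\xi}u_0(d\xi)$, such that
\begin{equation}\label{eq:weak}
\begin{gathered}
 \int\psi\,e^{-h\xi}\,u_t(d\xi)=\int\psi\,e^{-h\xi}\,u_0(d\xi)+t\int\psi s\,d\xi-\int_0^t\Phi_\psi(t')\,dt'\,,\\
 \Phi_\psi(t)=\iiint\big[\psi(\xi)-\psi(\xi+\sigma)\big]\,\Omega(\eta-\xi,d\sigma)\,u_t(d\xi)\,u_t(d\eta)\,,
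\end{gathered}
\end{equation}
for all $t\ge0$ and all non-increasing Lipschitz functions $\psi$ with compact support in $[0,\infty)$. Every solution of
the forced problem for \eqref{eq:f} with finite initial mass is a weak solution. We do not study existence for the other
models. The number of bodies of mass at least $x=e^{-\xi}$ is
\[
 \Nc(t,x)=\int_{[0,\xi]}e^{(q-1)\eta}\,u_t(d\eta)\,,
\]
and $\langle\cdot\rangle_T$ denotes the average over $t\in[0,T]$.

\begin{thm}\label{thm:mean}{\normalfont Universality of the exponent.}
Under Assumption \ref{hyp:loc}, there are $c,C>0$, independent of the source, and $x_1>0$, such that every weak solution
satisfies, for all $x\le x_1$,
\[
 c\sqrt J\,x^{1-q}\le\liminf_{T\to\infty}\big\langle\Nc(\cdot,x)^2\big\rangle_T^{1/2}
 \le\limsup_{T\to\infty}\big\langle\Nc(\cdot,x)^2\big\rangle_T^{1/2}\le C\sqrt J\,x^{1-q}\,.
\]
\end{thm}

\begin{proof}
We adapt to time averages the flux argument used for stationary coagulation in \cite{FLNV1}. Let
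$U_j(t)=u_t([j,j+1))$, with $U_j=0$ for $j<0$. For $j\ge0$, let $\psi_j$ be equal to $1$ on $[0,j]$, affine on $[j,j+2]$
and zero afterwards. Write $\Phi_j=\Phi_{\psi_j}$.

\emph{Upper bound.} For $\xi\in[j,j+1)$ we have $\psi_j(\xi)-\psi_j(\xi+\sigma)\ge\min(\sigma,1)/2$. Cut $[j,j+1)$ into
$\lceil1/z_0\rceil$ equal intervals. The first condition of Assumption \ref{hyp:loc} and the Cauchy--Schwarz inequality
give $\Phi_j\ge cU_j^2$. By \eqref{eq:weak},
\begin{equation}\label{eq:Uj}
 \langle U_j^2\rangle_T\le C\langle\Phi_j\rangle_T\le C\big(J+M^{\rm in}/T\big)\qquad\text{for all }j\ge0\,.
\end{equation}
As $q>1$, the upper bound follows from Minkowski's inequality.

\emph{The mean flux.} Let $M_j(t)=\int\psi_je^{-h\xi}u_t(d\xi)$. By \eqref{eq:Uj}, $\int_0^TM_j^2\,dt=O(T)$ as
$T\to\infty$. By \eqref{eq:weak}, $M_j(t)\ge M_j(T)-J(T-t)$ for $t\le T$. If $M_j(T)\ge\delta T$ with $0<\delta\le J$, this
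gives $\int_0^TM_j^2\,dt\ge\delta^3T^3/(8J)$, which is impossible for $T$ large. So $M_j(T)=o(T)$, and \eqref{eq:weak}
shows that $\langle\Phi_j\rangle_T\to J$ for $j\ge\ell$.

\emph{Lower bound.} Let $\xi\in[i,i+1)$. The difference $\psi_j(\xi)-\psi_j(\xi+\sigma)$ vanishes if $i\ge j+2$, and
otherwise it is at most $\min(\sigma,1)\one_{\sigma\ge j-i-1}$. The second condition of Assumption \ref{hyp:loc} therefore
provides numbers $c_{il}\ge0$, independent of $j$, such that
\[
 \Phi_j\le\sum_{i,l\in\Z}c_{il}\,U_{j+i}U_{j+l}\,,\qquad\sum_{i,l\in\Z}c_{il}<\infty\,.
\]
By \eqref{eq:Uj} and the Cauchy--Schwarz inequality, we can choose $d$, depending only on $\Omega$, such that the terms
with $\max(|i|,|l|)>d$ contribute at most $(J+M^{\rm in}/T)/2$ to $\langle\Phi_j\rangle_T$. Hence, for $j\ge\ell$,
\[
 \liminf_{T\to\infty}\Big\langle\Big(\sum_{|i|\le d}U_{j+i}\Big)^2\Big\rangle_T\ge cJ\,.
\]
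For $x=e^{-\xi}$ with $\xi\ge\ell+d+2$, take $j=\lfloor\xi\rfloor-d-1$. Then
$\Nc(t,x)\ge cx^{1-q}\sum_{|i|\le d}U_{j+i}$, and the lower bound follows.
\end{proof}

\section{Discussion}\label{sec:disc}

The proofs split Dohnanyi's law into two statements. The first is that the rate $G$ at which mass is broken becomes the
same in all logarithmic size bins. This is the balance used in \cite{WCB}, and it is a renewal theorem. It explains why
the fragment distribution enters the amplitude only through $\mu$. It also explains the waves of \cite{BR}, since
fragments of a single relative mass give a lattice renewal process. The second statement is that $uKu$ can be constant
only if $u$ is. This rigidity is special, since constant flux solutions of coagulation equations may oscillate
\cite{FLNV2}.

The range of the results should be kept in mind. Theorems \ref{thm:steady}, \ref{thm:stab} and \ref{thm:mean} need no
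small parameter in the model. Pointwise convergence from arbitrary data is proved only for $\theta\le\theta_0$. We have
not computed $\theta_0$, and we do not claim that it covers the slopes measured in impact experiments. For other fragment
distributions and large data, Theorem \ref{thm:mean} fixes the exponent but does not exclude persistent oscillations in
time. With cratering, the flux no longer factors through $uKu$, and we do not know whether steady states must be
asymptotic to a power law. Uniqueness for the Cauchy problem with large data, and the size-dependent strength of
\cite{OG}, are also left open.

\appendix

\section{From the mass variable to the logarithmic variable}\label{app}

Let $x=e^{-\xi}$ and $f(x)=I^{-1}x^{-q}u(\xi)$. The substitution $y=xe^{-z}$ and the identity $\lambda+1-q=-h$ give
\[
 R_f(x)=e^{h\xi}\int_{-\infty}^Lk(z)u(\xi+z)\,dz\,,\qquad k(z)=I^{-1}a(1,e^{-z})\,e^{(q-1)z}\,.
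\]
The definition of $I$ makes $k$ a probability density on $(-\infty,L)$. Since $q-1-\lambda=h$, Assumption \ref{hyp:a}
gives $k(z)\asymp e^{hz}$. Since $2-q=h$, we have $Ix^2f=e^{-h\xi}u$ and $Ix^2R_ff=uKu$. Multiply \eqref{eq:f} by $Ix^2$,
and substitute $y=xe^\sigma$ in the gain term. This gives \eqref{eq:u} with
\[
 p(\sigma)=e^{-2\sigma}b(e^{-\sigma})\,,\qquad s(\xi)=Ix^2S(x)\,.
\]
By Assumptions \ref{hyp:b} and \ref{hyp:S}, $\int p=1$, $\int\sigma p(\sigma)\,d\sigma=\mu$ and $\int s=IJ$. For the
kernel \eqref{eq:geom}, we have $q=11/6$, $h=1/6$ and $I=\frac65\eps^{-5/6}+4\eps^{-1/2}+6\eps^{-1/6}$. For
$b(z)=\theta z^{\theta-2}$, we have $\mu=1/\theta$.

\end{document}
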